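# Ergodicity and Directed Acceleration of a Brownian Motor in a Ballistic Heat Bath

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heat bath without zero-frequency friction makes free Brownian motion nonergodic, and it has been reported to make the velocity of a rocking ratchet grow linearly in time. We determine the long-time behavior of this motor for thermal noise with a nondegenerate rational spectrum, at any positive temperature, barrier height and rocking strength. The motor is ergodic for every unbiased drive if and only if the zero-frequency friction is positive or the memory kernel has a cusp at the origin. Harmonic velocity noise has such a cusp, so the reported acceleration is a transient. If both conditions fail, $v(t)^7/t$ converges almost surely to an explicit constant, which is nonzero for suitable two-level drives. Directed acceleration therefore exists, but it follows a $t^{1/7}$ law.

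---

Whether a Brownian particle forgets its initial state is a basic question of statistical physics. For a bath with memory it is posed through the generalized Langevin equation (GLE). With unit mass and $k_B=1$, this reads

$$\dot v+\int_0^t\gamma(t-t')v(t')\,dt'+U'(x)=A(t)+\varepsilon(t).\tag{1}$$

Kubo [1] required that (i) the noise covariance equal $T\gamma$ and (ii) it be time-homogeneous. Bao, Zhuo, Oliveira and Hänggi [2,3] noted that this does not secure ergodicity or the fluctuation-dissipation theorem of the first kind. They added two conditions on the Laplace transform of the kernel as $s\to0$: (iii) $\hat\gamma(s)/s\to\infty$ and (iv) $s\hat\gamma(s)\to0$. A bath violating (iii) is called *ballistic*. In it a free particle keeps the fraction

$$b=\big[1+\lim_{s\to0}\hat\gamma(s)/s\big]^{-1}$$

of its initial velocity. From simulations with harmonic velocity noise (HVN), the same authors concluded that such a bath accelerates a rocking ratchet at a constant rate.

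Later work identified localized modes as a further source of nonergodicity [4]. The ergodic theorems for the nonlinear GLE that we know of concern either the undriven equation [5] or baths obeying (iii) [6]. Ballistic baths have been studied numerically under a constant tilt [7], and acceleration without bias is known in kicked Hamiltonian systems [8].

Here we give a necessary and sufficient condition for ergodicity of the rocked motor, together with the exact acceleration law when it fails. The elimination of fast oscillations follows ideas of Hairer and Mattingly [9] and of Cuneo, Eckmann and Poquet [10], who derived a friction $\propto v^{-3}$ for a rapidly spinning rotor. We also use perturbed test functions and Lamperti-type martingale estimates [11].

***Baths and drives.*** The potential $U$ is smooth, nonconstant and $2\pi$-periodic, with zero mean. Its zero-mean primitive is $u=\sum_k u_ke^{ikx}$. Angular averages are written $\langle\cdot\rangle$ and expectations $\mathbb E$. The drive $A$ has period $N\tau$ and zero mean. It is smooth on each closed step $[n\tau,(n+1)\tau]$ and jumps by $\alpha_n$ at time $n\tau$.

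The noise is Gaussian, $T>0$, and $\gamma$ is continuous with a rational spectrum $\operatorname{Re}\hat\gamma(i\omega)$. We assume that the spectrum is positive for $\omega\ne0$ and vanishes at most quadratically at $\omega=0$. Writing the noise as a component of an Ornstein–Uhlenbeck process gives

$$\gamma(t)=e\cdot\exp(-C|t|)\,e,\qquad C+C^{\mathsf T}=\sigma\sigma^{\mathsf T}/T .$$

Here $C$ is stable (its eigenvalues have positive real part) and $(C,\sigma)$ is controllable. Equation (1) becomes

$$dx=v\,dt,\qquad dv=(A-U'+e\cdot Z)\,dt,\qquad dZ=-(CZ+ev)\,dt+\sigma\,dW,\tag{2}$$

with $Z(0)$ thermally distributed. We allow any fixed initial state. Almost sure and total variation limits extend to random initial states by conditioning. In this class (iv) always holds, and (iii) means $\hat\gamma(0)>0$.

***Conditions for the ergodicity of the motor.*** We call the motor *ergodic* if the law of $(x\bmod 2\pi,v,Z)$ at the times $nN\tau$ converges in total variation to a limit independent of the initial state. We introduce a fifth condition,

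$$\text{(v)}\qquad \nu:=-\gamma'(0^+)=e\cdot Ce=|\sigma^{\mathsf T}e|^2/2T>0 .$$

It concerns high frequencies, since $\nu=\lim_{\omega\to\infty}\omega^2\operatorname{Re}\hat\gamma(i\omega)$.

**Result 1.** *If (iii) or (v) holds, the motor is ergodic for every drive. All moments of $v(nN\tau)$ converge faster than any power of $n$, and $x(t)/t$ tends almost surely to a finite constant independent of the initial state.*

**Result 2.** *If both fail, then for every drive and initial state*

$$v(t)^7/t\to\mathcal A\quad\text{almost surely},\qquad \mathbb E\,v(t)/t^{1/7}\to\mathcal A^{1/7},\tag{3}$$

*with $\mathcal A$ given by (6). If $\mathcal A\ne0$, no periodic steady state exists. If $\mathcal A=0$, then $v(t)=o(t^{1/8+\epsilon})$ almost surely for every $\epsilon>0$.*

**Result 3.** *If both fail, then for every $U$ and $T$ there are two-level drives with $\mathcal A>0$ and with $\mathcal A<0$. Hence "(iii) or (v)" is necessary and sufficient for ergodicity under all drives.*

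The HVN of Refs. [2,3] has $\hat\gamma=\eta\Gamma s/(s^2+\Gamma s+\Omega^2)$, so $\nu=\eta\Gamma^2$ and Result 1 applies. A bath covered by Results 2 and 3 is $\gamma(t)=(1+|t|-t^2)e^{-|t|}$, whose spectrum is $8\omega^2/(1+\omega^2)^3$.

The constant $\mathcal A$ is built from properties of the free particle. Let $R(t)$ have Laplace transform $1/(s+\hat\gamma)$, and let $a(t)$ be the periodic displacement produced by $A$ when $U=0$. Put

$$H(t)=\int_0^tR(t')\,dt',\qquad \Xi(t)=2T\int_0^t[H(t')-bt']\,dt',$$

$$\rho(t,z)=\sum_k|u_k|^2\cos(kz)\,e^{-k^2\Xi(t)/2},\qquad z_{nl}=l\tau V+a((n+l)\tau)-a(n\tau).$$

Define two functions of $V$ with period $2\pi/\tau$:

$$D=\frac{b^2}{N}\sum_{n=0}^{N-1}\Big[\tfrac12\alpha_n^2\langle u^2\rangle+\sum_{l\ge1}\alpha_n\alpha_{n+l}\,\rho(l\tau,z_{nl})\Big],\tag{4}$$

$$\mu=\frac bN\sum_{n=0}^{N-1}\sum_{l\ge1}\alpha_n\alpha_{n+l}\,H(l\tau)\,\partial_z\rho(l\tau,z_{nl}).\tag{5}$$

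For a continuous drive we set $\mathcal A=0$. Otherwise $D>0$, as shown below, and

$$\mathcal A=\frac{7(e^\Lambda-1)}{\tau\bar q},\qquad \Lambda=\int_0^{2\pi/\tau}\frac\mu D\,dV,\qquad q(V)=\int_V^{V+2\pi/\tau}\frac{\exp\int_V^{V'}\mu/D}{D(V')}\,dV',\tag{6}$$

where $\bar q$ is the period average of $q$. Equation (6) has the form of Stratonovich's formula for the current in a washboard potential [12], here in velocity space.

The mechanism is as follows. At high speed $V$, each jump of the drive gives a kick of order $V^{-3}$. Correlations between kicks produce a drift and a diffusion of order $V^{-6}$, both periodic in $V$. A cusp adds a friction of order $V^{-5}$, which dominates them.

If the drive changes sign after half a period, as the square wave does, then $D$ is even and $\mu$ is odd, so $\mathcal A=0$. Only the moduli $|u_k|$ enter (6), so the spatial asymmetry of the ratchet plays no role in it.

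***The ballistic bath in a co-moving frame.*** Let $\hat\gamma(0)=0$ and put $g=C^{-1}e$. Then $g\cdot Cg=e\cdot g=0$, whence $\sigma^{\mathsf T}g=0$ and $C^{\mathsf T}g=-e$. It follows that $b=1/(1+|g|^2)$. With

$$p=v-g\cdot Z,\qquad \zeta=Z+gv,\qquad B=C-ge^{\mathsf T},$$

Eq. (2) becomes

$$\dot p=A-U',\qquad d\zeta=[-B\zeta+g(A-U')]\,dt+\sigma\,dW,\qquad \dot x=b(p+g\cdot\zeta).\tag{7}$$

The matrix $\Sigma=1+gg^{\mathsf T}$ solves $B\Sigma+\Sigma B^{\mathsf T}=\sigma\sigma^{\mathsf T}/T$. Moreover,

$$\det(s+B)=\det(s+C)\,[1+\hat\gamma(s)/s]$$

has no imaginary zero. Thus $B$ is stable and $(B,\sigma)$ is controllable. From (7), $R(t)=b(1+g\cdot e^{-Bt}g)$.

Let $dy=-By\,dt+\sigma\,dW$ be stationary, with covariance $T\Sigma$. The velocity $b\,g\cdot y$ has correlation $T(R-b)$, so its time integral has variance $\Xi(t)$. Also

$$\Xi=2D_0t+O(1),\qquad H=bt+D_0/T+o(1),\qquad D_0=Tb^2\lim_{\omega\to0}\frac{\operatorname{Re}\hat\gamma(i\omega)}{\omega^2}>0.\tag{8}$$

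The linear system $(\theta,y)$ with $\dot\theta=b\,g\cdot y$ is therefore controllable. Otherwise, by the Hautus test, $\theta+b\,g\cdot B^{-1}y$ would be conserved and $\Xi$ bounded.

The force $A-U'$ is bounded. Hence $p$ changes by a bounded amount per step, and $\zeta$ stays within a bounded distance of an Ornstein–Uhlenbeck process. In particular, all moments of $\zeta$ are bounded in time, and the time averages of its powers are almost surely bounded.

Write $\Delta$ for the increment over one step and $\mathbb E_n$ for expectation given the state at $n\tau$. Let $c,L$ denote positive constants. In a Euclidean norm $|\cdot|_*$ for which $e^{-B\tau}$ is a strict contraction, we have for every integer $J\ge1$

$$\mathbb E_n\Delta|\zeta|_*^{2J}\le-c|\zeta|^{2J}+L.\tag{9}$$

We call a function $O_j$ if it is bounded by $L(1+|p|)^{-j}(1+|\zeta|)^L$ for some $L$. A random variable generated in one step is $O_j$ if all its conditional moment norms are. By the bounds above, time integrals and Itô integrals of $O_j$ functions over a step are $O_j$.

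A polynomially bounded function supported at bounded $|v|$ is $O_j$ for every $j$. All expressions below may therefore be cut off at small velocity, which we do without further notice.

***Averaging between the switching times.*** Let $(\theta,I)$ be the angle and action of the rotations of the Hamiltonian $v^2/2+U$, with $I$ of the sign of $v$. Denote the frequency by $I+w(I)$. Write $x=\theta+\xi(\theta,I)$, and fix the origin of $\theta$ by $\langle\xi\rangle=0$. Set

$$Y=Z+e\xi+gI,\qquad P=I-g\cdot Z,\qquad \varphi=A+e\cdot Y,\qquad \kappa=|e|^2 .$$

Let $\mathcal S_j$ consist of the smooth functions of $(t,\theta,I,Y)$, polynomial in $Y$, that are $O_j$ together with their derivatives and gain one order with each $\partial_I$. Expanding the velocity in inverse powers of the energy gives

$$\xi=-u(\theta)/I^2+\mathcal S_4,\qquad \xi_I=-2\xi/I+\mathcal S_5,\qquad w\in\mathcal S_3 .$$

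The force $\Phi=A+e\cdot Z=\varphi-\kappa\xi$ enters the Hamiltonian as $-\Phi x$. Hence, exactly,

$$\dot I=\Phi(1+\xi_\theta),\qquad \dot\theta=I+w-\Phi\xi_I,\qquad \dot P=A+\Phi\xi_\theta,\qquad I=b(P+g\cdot Y).$$

In the variables $(t,\theta,I,Y)$, with $\nabla=\nabla_Y$, the generator is $\mathcal L=I\partial_\theta+\mathcal N+\mathcal L_1$, where

$$\mathcal N=\partial_t+\varphi\,\partial_I+(gA-BY)\cdot\nabla+\tfrac12\sigma\sigma^{\mathsf T}\!:\!\nabla\nabla,$$

$$\mathcal L_1=(w-\Phi\xi_I)(\partial_\theta-e\cdot\nabla)+(\Phi\xi_\theta-\kappa\xi)(\partial_I+g\cdot\nabla)+\xi\,(Ce)\cdot\nabla.\tag{10}$$

The operator $\mathcal N$ preserves $\mathcal S_j$ and commutes with the $\theta$-average, while $\mathcal L_1$ maps $\mathcal S_j$ into $\mathcal S_{j+2}$. For $f\in\mathcal S_j$ of zero mean, define

$$h_0=-I^{-1}\partial_\theta^{-1}f,\qquad h_{i+1}=-I^{-1}\partial_\theta^{-1}\mathcal Nh_i,\tag{11}$$

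using zero-mean primitives. A finite sum $h=\sum h_i\in\mathcal S_{j+1}$ has zero mean and solves $(I\partial_\theta+\mathcal N)h=-f$ to any prescribed order.

Apply this to $\Phi\xi_\theta=\partial_\theta(\varphi\xi-\kappa\xi^2/2)$. With $\hat\xi=\partial_\theta^{-1}\xi$ and $\mathcal N\varphi=\dot A-e\cdot CY$, the solution is

$$\chi=-\varphi\xi/I+(\dot A-e\cdot CY)\,\hat\xi/I^2+\mathcal S_5.\tag{12}$$

We need $\langle\mathcal L_1\chi\rangle$ modulo $\mathcal S_7$. We use $e\cdot g=0$, $Cg=e$, and

$$\langle\xi\xi_\theta\rangle=\langle\xi\hat\xi\rangle=0,\qquad \langle\xi_\theta\hat\xi\rangle=-\langle\xi^2\rangle .$$

The three terms of (10) then contribute, in order,

$$\begin{aligned}
\langle(w+2\varphi\xi/I)(\kappa\xi-\varphi\xi_\theta)\rangle/I&=2\kappa\varphi\langle\xi^2\rangle/I^2,\\
\langle(\varphi\xi_\theta-\kappa\xi)(3\varphi\xi-\kappa\hat\xi)\rangle/I^2&=-2\kappa\varphi\langle\xi^2\rangle/I^2,\\
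-\nu\langle\xi^2\rangle/I-(e\cdot C^2e)\langle\xi\hat\xi\rangle/I^2&=-\nu\langle\xi^2\rangle/I .
\end{aligned}$$

The first two cancel. The zero-mean part of $\mathcal L_1\chi\in\mathcal S_5$ is removed by adding to $\chi$ a term in $\mathcal S_6$, again by (11). Thus $\chi$ has zero mean, obeys (12), and

$$\mathcal L(P+\chi)=A-\nu\langle u^2\rangle I^{-5}+\mathcal S_7.\tag{13}$$

Similarly, $\mathcal L_1Y$ has mean $-ew+\mathcal S_5$ and zero-mean part $(Ce-\kappa g)\xi+g\varphi\xi_\theta+\mathcal S_3$. Using (11) with $\mathcal N+B$ in place of $\mathcal N$ gives a zero-mean vector $\Pi$ with

$$\Pi=-[(Ce-\kappa g)\hat\xi+g\varphi\xi]/I+\mathcal S_4,\qquad (\mathcal L+B)(Y+\Pi)=gA-ew+\mathcal S_4.\tag{14}$$

Set $j_*=3$ if $\nu>0$ and $j_*=4$ if $\nu=0$. The leading terms of $\sigma^{\mathsf T}\nabla\chi$ and $\sigma^{\mathsf T}\nabla\Pi$ contain the factor $\sigma^{\mathsf T}e$. Both noise coefficients are therefore $O_{j_*}$.

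Let $\bar A$ be the zero-mean primitive of $A$, and let $\bar y$ be the periodic solution of $\dot{\bar y}=-B\bar y+gA$. Then $\dot a=b(\bar A+g\cdot\bar y)$. Our final variables are $X=(\theta,V,y)$, with

$$V=b(P+\chi-\bar A)=bp+O_0,\qquad y=Y+\Pi-\bar y .$$

They satisfy

$$\dot\theta=V+b\,g\cdot y+\dot a+w+f,\qquad f=-\Phi\xi_I-b(\chi+g\cdot\Pi).$$

Here $f\in\mathcal S_3$ has mean in $\mathcal S_5$. By (11) and Itô's formula, its integral over part of a step is $O_4$.

***Averaging over the switching times.*** Let $\mathcal R_j$ consist of the smooth functions of $X$ that are bounded, together with each derivative, by $L(1+|V|)^{-j}(1+|y|)^L$. Derivatives need not gain an order in this class.

At time $n\tau$ the corrector $\chi$ jumps by a zero-mean function $-\alpha_n\xi/I+\mathcal S_4$. By (14), $\Pi$ jumps by $g$ times this amount, up to $\mathcal S_4$. The derivatives of the jump in $I$ and $Y$ lie in $\mathcal S_4$. Replacing $(I,Y)$ by $(V+b\,g\cdot y+\dot a,\ y+\bar y)$ changes these arguments by $O_3$, and hence changes the jump by $O_7$. This replacement defines the kick

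$$K_n(X)=\alpha_nu(\theta)/V^3+\mathcal R_4,\qquad\langle K_n\rangle=0 .$$

Let $X_n$ be the value of $X$ just before $n\tau$. Let $\mathcal T_n$ be the flow over the $n$th step, with the same noise, of the linear system

$$d\theta=(V+b\,g\cdot y+\dot a)\,dt,\qquad dV=0,\qquad dy=-By\,dt+\sigma\,dW.\tag{15}$$

Integrating the equations of the preceding section over one step gives

$$X_{n+1}=\mathcal T_n\big(X_n+K_n(X_n)\,\mathbf d\big)+w(V_n)\,\mathbf c+O_{j_*},\tag{16}$$

$$\Delta V=bK_n+r_n,\qquad r_n=O_{j_*},\qquad\mathbb E_nr_n=-b\tau\nu\langle u^2\rangle V_n^{-5}+O_{j_*+3}.\tag{17}$$

Here $\mathbf d=(0,b,g)$, and $\mathbf c$ is a constant vector with no $V$-component.

Put $Q_nf(X)=\mathbb Ef(\mathcal T_nX)$. For an $N$-periodic sequence $f_n\in\mathcal R_j$, let $\bar f(V)$ be its average over $n$, uniform $\theta$ and stationary $y$. Then

$$\psi_n-Q_n\psi_{n+1}=f_n-\bar f\tag{18}$$

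has an $N$-periodic solution $\psi_n\in\mathcal R_j$.

To see this, condition (15) on the values of $y$ at multiples of $\tau$. The increments of $\theta$ are then independent Gaussians with a common variance $s_0$, which is positive by controllability. Thus $l$ steps reduce the part of $f_n$ with zero $\theta$-mean by a factor $O(e^{-ls_0/2})$. The $\theta$-independent part relaxes exponentially with $y$. Differentiation costs only powers of $l$, so the series of centered expectations converges in $\mathcal R_j$. A periodic primitive accounts for the dependence of the means on $n$.

Let $\psi_n$ solve (18) for $f_n=bK_n$. It has zero $\theta$-mean. Put

$$\psi_n^+=Q_n\psi_{n+1}=\psi_n-bK_n ,$$

which is the expected sum of all later $bK_{n+l}$ under (15).

Take a function $F(V)$ with $F'\in\mathcal R_{-m}$, and expand $F+F'\psi_n$ by Taylor's formula using (16) and (17). The terms of order $3-m$ cancel by (18). For $\nu>0$ this leaves

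$$\mathbb E_n\Delta(F+F'\psi)=-b\tau\nu\langle u^2\rangle V^{-5}F'+O_{6-m}.\tag{19}$$

For $\nu=0$ the errors are one order smaller, and

$$\begin{aligned}\mathbb E_n\Delta(F+F'\psi)={}&F''\big(\tfrac12b^2K_n^2+bK_n\psi_n^+\big)+F'K_n\,\mathbf d\cdot\partial_X\psi_n^+\\&+wF'\,Q_n(\mathbf c\cdot\partial_X\psi_{n+1})+O_{7-m}.\end{aligned}$$

The displayed terms lie in $\mathcal R_{6-m}$. A second corrector $\psi^{(2)}\in\mathcal R_{6-m}$ from (18) replaces them by their average, at a cost $O_{9-m}$. The term containing $w$ has zero $\theta$-mean and drops out.

In the other terms we may replace $K_n$ by $\alpha_nu/V^3$. In the stationary state of (15),

$$\mathbb E\,u(\theta_n)u(\theta_{n+l})=\rho(l\tau,z_{nl}),\qquad \mathbb E\,u(\theta_n)u'(\theta_{n+l})=\partial_z\rho(l\tau,z_{nl}).$$

A unit displacement along $\mathbf d$ shifts $\theta_{n+l}$ by $H(l\tau)$. Therefore $G_n=F+F'\psi_n+\psi_n^{(2)}$ satisfies

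$$\mathbb E_n\Delta G=V^{-6}(DF''+\mu F')+O_{7-m},\tag{20}$$

with $D$ and $\mu$ as in (4) and (5).

It remains to check that $D>0$. The quantity $2D$ is the asymptotic variance per step of $b\sum\alpha_nu(\theta_n)$, and different harmonics of $u$ are uncorrelated. Under the conditioning used above, the second moments of $e^{ik\theta_n}$ form the matrix $\vartheta^{|n-n'|}$, with $\vartheta=e^{-k^2s_0/2}$, conjugated by phases. This matrix is bounded below by $(1-\vartheta)/(1+\vartheta)$. Hence $D>0$ unless all $\alpha_n$ vanish.

***Accessibility of the phase space.*** The process sampled once per period is a Feller chain. We show that it reaches every open set and that all compact sets are small, meaning that some transition law dominates a fixed nonzero measure uniformly on them.

Regard the noise in (7) as a control. The pair $(x,\zeta)$ is a controllable linear system, disturbed by inputs whose bounds do not depend on the control. In time $\epsilon$ it can thus be brought within $O(\epsilon)$ of any target, while $p$ changes by $O(\epsilon)$.

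Such resets, separated by short free flights, hold $x$ near any chosen point for almost all of the time. Since $U'$ takes both signs and $A$ has zero mean, $p$ can be brought near any value in every sufficiently long time. A final reset places $(x,\zeta)$. The noise is additive, so any open set is reached with positive probability after every sufficiently large number of periods, uniformly from compact sets.

If $\hat\gamma(0)>0$, the linear part of the $(v,Z)$ system has characteristic polynomial $\det(s+C)[s+\hat\gamma(s)]$ and is stable. Its stationary covariance is $T$ times the identity, and the free diffusion constant is positive. Thus $(x,v,Z)$ is itself controllable, and one reset suffices.

Now let $\mathsf X$ be the drift of (2). For a constant vector field $h=(h_x,h_v,h_Z)$,

$$[h,\mathsf X]=h_v\partial_x+(e\cdot h_Z-h_xU'')\,\partial_v-(Ch_Z+eh_v)\cdot\nabla_Z .$$

Starting from the columns of $\sigma$, repeated brackets remain constant until one has $h_x\neq0$. Such a field occurs, by controllability. For it,

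$$[h,[h,\mathsf X]]=-h_x^2U'''\partial_v .$$

On the open set where $U'''\ne0$, the brackets therefore span $\partial_v$. They then span all $Z$-directions, because $(C,\sigma)$ is controllable, and finally $\partial_x$.

By Hörmander's theorem [13], the process killed outside a ball in this set has a nonzero, jointly continuous transition density at short times. Hence some open set is small. With accessibility, this shows that the chain is irreducible and aperiodic and that all compact sets are small.

***The case with a cusp.*** We use the following consequence of Theorem 3.6 of Ref. [14]. Suppose an irreducible aperiodic chain has a function $\mathcal V\ge1$ whose expected increment is at most $-c\mathcal V^{1-\delta}+L\mathbf 1_{\mathcal K}$, with $\mathcal K$ small and $0<\delta\le1/2$. Then the chain has an invariant probability. From every starting point, its law converges to it in the $\mathcal V^{1/2}$-weighted variation norm at rate $o(n^{1-1/(2\delta)})$.

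Let the bath be ballistic with $\nu>0$. Take $F=V^{m+1}$ with $m$ odd and large, and set

$$\mathcal V_n=F+F'\psi_n+|\zeta|_*^{2J}+\text{const}.$$

For large $J$, Young's inequality shows that $\mathcal V_n$ is comparable to $1+|p|^{m+1}+|\zeta|^{2J}$. With (9) and (19), it also gives

$$\mathbb E_n\Delta\mathcal V\le-c|p|^{m-5}-c|\zeta|^{2J}+L .$$

Summing over one period yields the drift condition with $\delta=6/(m+1)$, and $m$ is arbitrary. If instead $\hat\gamma(0)>0$, the analogue of (9) holds for $(v,Z)$ and gives the drift condition directly.

Finally, the ergodic theorem gives convergence of $x(t)/t$ to a constant in the periodic state. Convergence in total variation transfers this to every initial state. This proves Result 1.

***The case without a cusp.*** Let the bath be ballistic with $\nu=0$. The function $q$ in (6) is positive and periodic, and it solves $Dq'+\mu q=e^\Lambda-1$. Choose $F'=V^6q/\bar q$, or $F'=V^6$ for a continuous drive. With $\lambda=\tau\mathcal A/7$, Eq. (20) gives

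$$G_n=(bp)^7/7+O_{-6},\qquad\Delta G=O_{-3},\qquad\mathbb E_n\Delta G=\lambda+O_1.\tag{21}$$

The quantities $(1+|G|)^{1/7}$ and $1+|p|$ are comparable up to powers of $1+|\zeta|$. Put $M_n=\mathbb E(1+G_n^2)^\ell$ for an integer $\ell\ge1$. Taylor's formula, Hölder's inequality and the moment bounds on $\zeta$ give

$$M_{n+1}\le M_n+LM_n^{1-\beta/(2\ell)},$$

where $\beta=1$ in general and $\beta=8/7$ if $\lambda=0$. Thus $M_n=O(n^{2\ell/\beta})$.

All moment norms of $v(t)$ are therefore $O(t^{1/7})$, and they are $O(t^{1/8})$ if $\lambda=0$. The Borel–Cantelli lemma settles the case $\mathcal A=0$. In general, the martingale part of $G_n$ has increments of variance $O(n^{6/7})$, so it is $o(n)$ almost surely.

Now suppose $\lambda>0$; for $\lambda<0$, replace $G$ by $-G$. Set $\tilde G=G-\epsilon|\zeta|_*^{2J}$. For large $J$ and small $\epsilon$, Eqs. (9) and (21) give $\mathbb E_n\Delta\tilde G\ge\lambda/2$ outside a compact set. Choose $G_*$ above the maximum of $\tilde G$ on that set. By Jensen's inequality,

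$$\mathbb E_n\Delta(\tilde G-G_*)_+\ge(\lambda/2)\,\mathbf 1_{\{\tilde G>G_*\}} .$$

The martingale part of $(\tilde G-G_*)_+$ is again $o(n)$.

If the chain $(n\bmod N,x,v,Z)$ had an invariant probability, it would have an ergodic one. By accessibility, this measure would charge the open set $\{\tilde G>G_*\}$. Then $\tilde G_n$ would grow linearly almost surely, contradicting stationarity. So there is no periodic steady state.

It follows that the fraction of time spent in any compact set tends to zero almost surely. Indeed, by the martingale law of large numbers and the Feller property, every vague limit of the empirical measures is subinvariant. Being finite, it is invariant, and so it vanishes.

Since the time averages of powers of $|\zeta|$ are bounded, the time average of the $O_1$ term in (21) tends to zero. Therefore $G_n/n\to\lambda$. As $\zeta(t)=o(t^\epsilon)$ almost surely, this is the first limit in (3). The moment bounds give the second, and Result 2 follows.

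***A drive that accelerates.*** Take $N=3$, with $A=2h$ on $[0,\tau)$ and $A=-h$ on $[\tau,3\tau)$. Put $z=\tau V$ and $z_0=a(\tau)-a(0)$. Equations (4) and (5) become

$$D=D_*\Big(1+\sum_{l\ge1}\delta_l\Big),\qquad\mu=D_*\sum_{l\ge1}\beta_l\frac{d\delta_l}{dV},\qquad D_*=3b^2h^2\langle u^2\rangle,\qquad\beta_l=\frac{H(l\tau)}{bl\tau}.$$

For $l\equiv1,2,0 \pmod 3$, respectively, $\langle u^2\rangle\delta_l$ equals

$$-\rho(l\tau,lz+z_0),\qquad-\rho(l\tau,lz-z_0),\qquad 2\rho(l\tau,lz).$$

Subtracting $\beta_1(\ln D)'$, which integrates to zero, we obtain

$$\Lambda=\sum_{l\ge2}(\beta_l-\beta_1)\int_0^{2\pi}\frac{\delta_l'(z)}{1+\sum_i\delta_i(z)}\,dz.\tag{22}$$

Let $k\ge1$ be the lowest harmonic of $u$. Let $\tau\to\infty$ and put $\epsilon=e^{-k^2D_0\tau}$. By (8), uniformly in $h$,

$$\delta_l=O(\epsilon^l),\qquad\delta_l'=O(l\epsilon^l),\qquad\beta_l-\beta_1=O(1/\tau),\qquad\beta_2-\beta_1\sim-\frac{D_0}{2bT\tau}.$$

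Expand the denominator of (22). The integrals of $\delta_l'$ and of $\delta_2'\delta_2$ vanish. For $l\ge2$, the function $\delta_l'$ contains only frequencies of at least $2k$, and the corresponding part of $\delta_1$ is $O(\epsilon^4)$. Hence

$$\Lambda=(\beta_2-\beta_1)\int_0^{2\pi}\delta_2'\,\delta_1^2\,dz+O(\epsilon^5/\tau).$$

To leading order,

$$\delta_1=-c_1\cos k(z+z_0),\qquad \delta_2=-c_2\cos k(2z-z_0),$$

where $c_l=2|u_k|^2e^{-k^2\Xi(l\tau)/2}/\langle u^2\rangle$ is comparable to $\epsilon^l$. Evaluating the integral gives

$$\Lambda=\frac{\pi kD_0\,c_1^2c_2}{2bT\tau}\,\big[\sin(3kz_0)+o(1)\big].\tag{23}$$

The displacement $z_0$ is proportional to $h$. Since $\int_0^\tau\bar A\,dt=0$, the equation for $\bar y$ yields

$$z_0=h\,[\,2\tau D_0/T+O(1)\,].$$

For large $\tau$ we can thus choose $h$ so that $3kz_0=\pm\pi/2$. By (23) and (6), $\mathcal A$ then has the chosen sign. This proves Result 3.

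***Resume.*** The zero-frequency condition (iii) does not by itself decide the fate of a rocking Brownian motor. Within the class of baths considered, the exact criterion for ergodicity under all unbiased drives is that (iii) or (v) hold.

No bath in this class gives a velocity that grows linearly in time. For HVN the motor reaches a periodic state with a finite current. The restoring drift in (17) decays as $V^{-5}$, which plausibly explains why the simulations of Refs. [2,3] did not show the saturation. For a ballistic kernel without a cusp, an unbiased drive can sustain the directed acceleration $v\simeq(\mathcal At)^{1/7}$, with a direction and prefactor independent of the initial state.

Two questions remain open. When (iii) and (v) fail and $\mathcal A=0$, we have not decided whether a steady state exists or whether the exponent $1/8$ is attained. Spectra that are not rational, or that vanish faster than $\omega^2$ at zero frequency, are also not covered.
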